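\documentclass[12pt]{amsart}

\usepackage{fullpage,url,amssymb,amsmath,amsthm,hyperref,enumitem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\defi}[1]{\textsf{#1}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The Markov groups of post-critically finite quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones and Boston proposed a Markov process as a model for the factorization of the iterates of a post-critically finite quadratic polynomial modulo primes. For every such polynomial over a number field, we show that the model describes the cycle types in a closed group of tree automorphisms which contains the Galois group of the iterates. This answers two questions of Goksel. In a range of cases we show that the cycle types determine the group. We deduce Goksel's conjecture that the Galois groups embed in the Markov groups which he constructed.
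\end{abstract}

\maketitle

\section{Introduction}

Let $f(x)=x^2+c$ be a polynomial over a number field $K$, and put $p_j=f^j(0)$. We assume throughout that $f$ is \defi{post-critically finite}, meaning that the set $\{p_1,p_2,\dots\}$ is finite, and we fix $t\in K$ outside this set. The roots of $f^n(x)-t$ form the $n$-th level of a binary rooted tree $T$, on which the absolute Galois group of $K$ acts through a closed subgroup $G\subset\Aut(T)$. For any subgroup $H\subset \Aut(T)$ we write $H_n$ for the permutation group induced on level $n$. The \defi{cycle data} of a finite permutation group is the distribution of the cycle type of a uniformly random element. By Chebotarev's theorem, the cycle data of $G_n$ records how often $f^n(x)-t$ factors in each possible way modulo primes. This paper concerns the opposite passage, from local statistics to a global group. Given a prediction for these frequencies, is there a group which realizes it? Is that group unique, and does it contain $G$?

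The prediction we study is due to Jones and Boston \cite{JB} (see also \cite{GXB}). For $c=-1$ and small $n$ they observed that it is the cycle data of a group of tree automorphisms, even where it disagrees with the cycle data of $G_n$. Goksel asked whether such a group exists for all $n$ whenever $c,t\in\Z$, in which case $c\in\{0,-1,-2\}$ \cite[Question 2.12]{Gok19}. He asked the same for the \defi{even model}, in which only primes congruent to $1$ modulo $4$ are used \cite[Question 2.13]{Gok19}. Assuming that $f(x)-t$ is irreducible, he answered the second question for $c=0$, for $c=-1$, and for $c=-2$ with $t=2\pm b^2$ \cite[Theorems 1.1 and 1.2]{Gok19}. His groups $M_n(f)$ are given by generators, and are the levels of a closed subgroup $M(f)\subset\Aut(T)$ (see also \cite[Section 1]{Gok23}). In analogy with Mumford--Tate groups, he conjectured that $M_n(f)$ always contains a copy of the Galois group of $f^n(x)-t$ over $\Q(i)$ \cite[Conjecture 7.1]{Gok19}. (These references work with the iterates of $f(x+t)-t$ and the base point $0$, which is equivalent.)

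The strategy proposed for this conjecture rests on a local-global principle for conjugacy: if each element of one group can be conjugated into another by an automorphism affecting only the last level, then a single such automorphism should work for all of them. Special cases were proved in \cite{Gok23}. Wardell \cite{Wardell} interpreted the principle in terms of cohomology classes which are trivial on all cyclic subgroups, and proved it when the relevant module is a permutation module. He also disproved the general form conjectured in \cite[Conjecture 6.1]{Gok23}, leaving the conjecture on Galois groups open.

We will describe the Markov groups by equations, from which the inclusion of the Galois group can be read off. We then show that the cycle data forces the local conditions needed to compare these groups with any others. First we recall the model.

Let $r$ be the number of distinct $p_j$ with $j\ge1$, and define $0\le s<r$ by $p_{r+1}=p_{s+1}$. Then $p_r=0$ if $s=0$, and $p_r=-p_s$ if $s\ge1$. For $\tau\in\F_2^r$ and $\eta\in\F_2$, put $S\tau=(\tau_2,\dots,\tau_r,\tau_{s+1})$ and
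\[
	A(\tau,\eta):=\left\{(x,y)\in\F_2^r\times\F_2^r \;:\; x+y=S\tau, \text{ and } x_r+y_s=\eta \text{ if } s\ge1\right\}.
\]
For an odd prime $\mathfrak p$ of $K$, let $\chi\in\F_2$ be $0$ or $1$ according as $-1$ is or is not a square modulo $\mathfrak p$. The \defi{type} of a monic irreducible polynomial $h$ modulo $\mathfrak p$ is the vector $\tau\in\F_2^r$ with $\tau_j=0$ exactly when $h(p_j)$ is a square.

\begin{Definition}\label{def:model}
	The \defi{Markov model} of $(K,f,t)$ is the following random process. A state consists of $\chi\in\F_2$ and a multiset of pairs $(\tau,\ell)$. At level $1$ the pairs are the types and degrees of the irreducible factors of $f(x)-t$ modulo $\mathfrak p$, and each state is weighted by the density of the primes $\mathfrak p$ giving rise to it. To pass to the next level, keep $\chi$ and replace each pair $(\tau,\ell)$, independently of the others, by
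	\begin{enumerate}
		\item the single pair $(S\tau,2\ell)$, if $\tau_1\ne\ell\chi$;
		\item two pairs $(x,\ell)$, $(y,\ell)$, with $(x,y)$ uniformly distributed in $A(\tau,\ell\chi)$, if $\tau_1=\ell\chi$.
	\end{enumerate}
	The degrees at level $n$ form a partition of $2^n$, whose distribution we denote by $\mu_n$.
\end{Definition}

For even $\ell$ these are the rules of \cite{JB}. The term $\ell\chi$ is the correction needed for linear factors (see \cite[Example 2.11]{Gok19} and Remark~\ref{rem:sign} below). For $c,t\in\Z$, the even model is the case $K=\Q(i)$. Our first result holds with no further hypotheses.

\begin{Theorem}\label{thm:existence}
	There is a closed subgroup $M\subset\Aut(T)$ containing $G$ such that $M_n$ has cycle data $\mu_n$ for every $n\ge1$.
\end{Theorem}

Taking $K=\Q$ and $K=\Q(i)$ answers both of Goksel's questions affirmatively. The group $M$ is explicit, and examples are given in Section~\ref{sec:examples}. The following table lists $\log_2\#M_n$ when $K=\Q(i)$ and $p_1-t,\dots,p_r-t$ are independent modulo squares.
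\begin{center}
	\begin{tabular}{|c||c|c|c|c|c|c|}
		\hline
		$n$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\\hline
		$c=0$ & $1$ & $2$ & $4$ & $8$ & $16$ & $32$\\\hline
		$c=-1$ & $1$ & $3$ & $6$ & $12$ & $24$ & $48$\\\hline
		$c=-2$ & $1$ & $3$ & $5$ & $9$ & $17$ & $33$\\\hline
	\end{tabular}
\end{center}

In general, permutation groups with the same cycle data need not be isomorphic. Our second result excludes this for many Markov groups.

\begin{Theorem}\label{thm:rigidity}
	Suppose that $i=\sqrt{-1}\in K$ and that one of the following holds:
	\begin{enumerate}[label=\textup{(\alph*)}]
		\item $s=0$ and $p_1-t,\dots,p_r-t$ are independent in $K^\times/K^{\times2}$;
		\item $c=0$;
		\item $c=-2$ and $2-t$ is a square in $K$; or
		\item $c=-1$, $K=\Q(i)$, $t\in\Z$ and $t+1$ is not the square of an integer.
	\end{enumerate}
	Let $H\subset\Aut(T)$ be any closed subgroup such that $H_n$ has cycle data $\mu_n$ for all $n$. Then $H_n$ and $M_n$ are isomorphic as permutation groups for all $n$. In case \textup{(a)}, $H$ is conjugate to $M$ in $\Aut(T)$.
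\end{Theorem}

Conjugacy in $\Aut(T)$ can fail in case (b); see Section~\ref{sec:c=0}. We make no uniqueness claim outside the listed cases. Cases (b), (c) and (d) include every polynomial in \cite[Theorems 1.1 and 1.2]{Gok19}, and those theorems say that $H=M(f)$ has the required cycle data. Since $G\subset M$, Goksel's conjecture follows.

\begin{Corollary}\label{cor:goksel}
	Let $M_n(f)$ be any of the even Markov groups of \cite[Theorems 1.1 and 1.2]{Gok19}. The Galois group of the corresponding $n$-th iterate over $\Q(i)$ is isomorphic, as a permutation group, to a subgroup of $M_n(f)$.
\end{Corollary}

Theorem~\ref{thm:existence} also shows that the model gives the true densities at level $n$ if and only if $G_n=M_n$. Pink's computation of iterated monodromy groups \cite{Pink} then yields the following.

\begin{Corollary}\label{cor:exact}
	If $s\ge2$, $r\ge4$ and $p_1-t,\dots,p_r-t$ are independent modulo squares in $K(i)$, then $\mu_n$ is the cycle data of $G_n$ for every $n$. If $s\le1$ or $r\le 3$, then $\mu_n$ differs from the cycle data of $G_n$ for all sufficiently large $n$.
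\end{Corollary}

Parity equations for groups of tree automorphisms, and the device of labelling the tree so as to normalize signs, were used to describe arboreal Galois groups in \cite{ABCCF,BGJT1,BGJT2}. We borrow both ideas, and for $s\ge1$ our equation is essentially one of those in \cite{BGJT2}. The new points are the identification of the cycle data with the Markov model and the uniqueness theorem.

\section{Group theoretic results on cycle data}

We identify the vertices of $T$ with the finite words in $0$ and $1$. The root is $\varnothing$, level $n$ is $V_n$, and $v'$ denotes the sibling of a vertex $v\ne\varnothing$. Put $W=\Aut(T)$. For $g\in W$, define $g|_v\in W$ by $g(vw)=g(v)\,g|_v(w)$. Let $\sgn_j:W\to\F_2$ give the parity of the permutation induced on $V_j$. We call $\sgn_1(g|_v)$ the \defi{label} of $g$ at $v$.

We use the following standard facts. The labels determine $g$ and may be chosen freely. The sum of the labels on $V_{j-1}$ is $\sgn_j(g)$. The characters $\sgn_1,\dots,\sgn_d$ form a basis of $\Hom(W_d,\F_2)$. A cycle of $g$ on $V_n$ is covered in $V_{n+1}$ by one cycle of twice the length if its labels sum to $1$, and by two cycles of the same length otherwise. We say that it \defi{doubles} or \defi{splits}. In particular, $g$ is transitive on $V_d$ if and only if $\sgn_j(g)=1$ for all $j\le d$.

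Two permutation groups with the same cycle data have the same order, as one sees from the identity element. They therefore contain equally many elements of each cycle type.

\subsection{Lifts of a permutation group}

Let $P$ be a permutation group on a finite set $X$. The wreath product $\F_2\wr P$ consists of the pairs $(u,g)\in\F_2^X\times P$, acting on $X\times\F_2$ by $(x,\epsilon)\mapsto(gx,\epsilon+u(x))$. Thus $W_{n+1}=\F_2\wr W_n$, with $u$ recording the labels on $V_n$. For $Y\subset X$ write $u(Y)=\sum_{x\in Y}u(x)$. The \defi{weight} of $u$ is the size of its support.

\begin{Definition}
	A \defi{lift} of $P$ is a subgroup $Q\subset\F_2\wr P$ which surjects onto $P$. Given a $P$-invariant partition $\calB$ of $X$ into blocks, we say that $Q$ has \defi{shape} $\calB$ if
	\[
		Q\cap\F_2^X=\{u \;:\; u(B)=0\text{ for all }B\in\calB\}.
	\]
\end{Definition}

If $Q$ has shape $\calB$, then $\kappa_Q(g,B):=u(B)$ does not depend on the choice of $(u,g)\in Q$ above $g$. Moreover, $Q$ consists of all $(u,g)$ with $u(B)=\kappa_Q(g,B)$ for every $B$, and
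\begin{equation}\label{eq:cocycle}
	\kappa_Q(gh,B)=\kappa_Q(g,hB)+\kappa_Q(h,B).
\end{equation}
So $\kappa_Q$ defines a class in $\HH^1(P,\F_2^\calB)$. The next lemma reflects the fact that such a class is determined by its restrictions to cyclic subgroups. It is a form of \cite[Theorem 1.9]{Wardell}, and we include the short proof.

\begin{Lemma}\label{lem:localglobal}
	Let $Q$ and $Q'$ be lifts of shape $\calB$. If $\kappa_Q(g,B)=\kappa_{Q'}(g,B)$ whenever $gB=B$, then $Q$ and $Q'$ are conjugate under $\F_2^X$.
\end{Lemma}

\begin{proof}
	Put $\phi=\kappa_Q+\kappa_{Q'}$. Choose a block $B_0$ in each $P$-orbit and set $\psi(gB_0)=\phi(g,B_0)$. This is well defined by \eqref{eq:cocycle} and the hypothesis, and \eqref{eq:cocycle} gives $\phi(g,B)=\psi(gB)+\psi(B)$ for all $g$ and $B$. Choose $w\in\F_2^X$ with $w(B)=\psi(B)$ for all $B$. Conjugation by $w$ sends $(u,g)$ to $(w\circ g+u+w,g)$, and so carries $Q$ to $Q'$.
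\end{proof}

The cycle data of $Q$ is encoded in its cycle index $Z_Q$. This is the average over $Q$ of the monomial having one factor $z_\ell$ for each cycle of length $\ell$. Put
\[
	a_\ell=\frac{z_\ell^2+z_{2\ell}}2\,,\qquad b_\ell=\frac{z_\ell^2-z_{2\ell}}2\,.
\]
For $g\in P$ and an orbit $C$ of $\langle g\rangle$ on $\calB$, let $a_C=\prod_D a_{\#D}$ and $b_C=\prod_D b_{\#D}$, where $D$ runs over the cycles of $g$ contained in the union of the blocks in $C$. These cycles correspond bijectively to the cycles of $g^{\#C}$ on any one block $B\in C$. Put $\kappa_Q(g,C)=\sum_{B\in C}\kappa_Q(g,B)$. By \eqref{eq:cocycle}, this equals $\kappa_Q(g^{\#C},B)$ for any $B\in C$.

\begin{Lemma}\label{lem:index}
	If $Q$ has shape $\calB$, then
	\[
		Z_Q=\frac1{\#P}\sum_{g\in P}\;\prod_{C}\left(a_C+(-1)^{\kappa_Q(g,C)}b_C\right).
	\]
\end{Lemma}

\begin{proof}
	The monomial of $(u,g)$ is $\prod_D(a_{\#D}+(-1)^{u(D)}b_{\#D})$, where $D$ runs over all cycles of $g$. Expanding gives one term for each $g$-invariant subset $Y\subset X$, with sign $(-1)^{u(Y)}$. Average over the elements of $Q$ above $g$. The sign averages to zero unless $Y$ is a union of blocks, and the surviving terms are those in the expansion of the stated product.
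\end{proof}

We call a lift $Q$ of shape $\calB$ \defi{standard} if, for some $d\ge1$, each block $B$ can be identified with $V_d$ in such a way that every $g\in P$ stabilizing $B$ acts on it through an element $g_B\in W_d$, and $\kappa_Q(g,B)=\sgn_1(g_B)$.

\begin{Lemma}\label{lem:standard}
	Let $Q$ and $Q'$ be lifts of shape $\calB$ with the same cycle data, and suppose that $Q$ is standard.
	\begin{enumerate}
		\item If $g$ fixes a block $B$ pointwise, then $\kappa_{Q'}(g,B)=0$.
		\item If the stabilizer of each block induces all of $W_d$ on it, then $Q$ and $Q'$ are conjugate under $\F_2^X$.
	\end{enumerate}
\end{Lemma}

\begin{proof}
	For (1), set $z_1=2$ and $z_\ell=1$ for $\ell\ge2$ in Lemma~\ref{lem:index}. Then $b_C=0$ unless $C$ consists of a single block fixed pointwise by $g$. In that case $0<b_C<a_C$ and $\kappa_Q(g,C)=0$. So every factor in the formula for $Z_{Q'}$ is positive and at most the corresponding factor for $Z_Q$. Since $Z_Q=Z_{Q'}$, all the factors agree. This proves (1).

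	For (2), put $\phi=\kappa_Q+\kappa_{Q'}$. By (1), the character $\phi(\cdot,B)$ of the stabilizer of $B$ factors through a character $\phi_B$ of $W_d$. By Lemma~\ref{lem:localglobal} it is enough to show that every $\phi_B$ vanishes. Suppose not, and let $k$ be the least number of cycles on $V_d$ of an element $h\in W_d$ with $\phi_B(h)=1$ for some $B$.

	For $1\le j\le d$ choose $h_j\in W_d$ which is transitive on $V_j$ and, if $j<d$, whose cycle splits at the next level into two cycles that double at every later level. Then $h_j$ has at most two cycles, and $\sgn_m(h_j)=1$ exactly for $m\le j$. No nonzero character vanishes on all the $h_j$, so $k\le2$. On the other hand, suppose that $h$ has at most two cycles and $\sgn_1(h)=0$. Then $h|_0$ and $h|_1$ are both transitive, so $\sgn_m(h)=0$ for all $m\le d$. It follows that every $h$ with $k$ cycles and $\phi_B(h)=1$ has $\sgn_1(h)=1$.

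	Now set $z_\ell=1+\varepsilon$ for all $\ell$, so that $a_\ell=1+O(\varepsilon)$ and $b_\ell=\varepsilon/2+O(\varepsilon^2)$. The factors for $Q$ and $Q'$ indexed by $(g,C)$ differ only if $\phi_B((g^{\#C})_B)=1$ for $B\in C$. Their difference is then $2(-1)^{\kappa_Q(g,C)}b_C$, which vanishes to order at least $k$. When the order is exactly $k$, the previous paragraph gives $\kappa_Q(g,C)=1$. Hence
	\[
		Z_Q-Z_{Q'}=-\frac{2\nu}{\#P}\left(\frac\varepsilon2\right)^k+O(\varepsilon^{k+1})\,,
	\]
	where $\nu$ counts the pairs $(g,C)$ for which the order is exactly $k$. By the definition of $k$ we have $\nu>0$, contradicting $Z_Q=Z_{Q'}$.
\end{proof}

\subsection{A group defined by parity conditions}\label{sec:N}

Fix integers $0\le s<r$. Put $d=r$ if $s=0$ and $d=r-1$ if $s\ge1$. We let $W\times\F_2$ act on $T$ through its first factor, and write $\chi$ for the projection to the second. For $g\in W\times\F_2$ and a vertex $v$, put
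\[
	e_1(g,v)=\sgn_1(g|_v)+\chi(g)\,,\qquad e_j(g,v)=\sgn_j(g|_v)\quad(j\ge2)\,,
\]
and let $e(g,v)=(e_1(g,v),\dots,e_r(g,v))\in\F_2^r$. For all $j\ge1$ we have
\begin{equation}\label{eq:e}
	e_j(gh,v)=e_j(g,hv)+e_j(h,v)\,,\qquad e_j(g,v0)+e_j(g,v1)=e_{j+1}(g,v)\,.
\end{equation}

\begin{Definition}\label{def:N}
	Let $\calN$ be the set of $g\in W\times\F_2$ such that
	\begin{align*}
		e_{r+1}(g,v)&=e_1(g,v)&&\text{for all }v,&&\text{if }s=0;\\
		e_r(g,v)&=e_s(g,v')+\chi(g)&&\text{for all }v\ne\varnothing,&&\text{if }s\ge1.
	\end{align*}
	Let $\calN^+\subset W$ be the subset on which $\chi=0$.
\end{Definition}

By \eqref{eq:e} these are closed subgroups. Let $B_v$ be the set of descendants of $v$ at distance $d$. The equation attached to $v$ prescribes the sum of the labels on $B_v$ in terms of $\chi$ and labels at earlier levels. The sets $B_v$ are pairwise disjoint, so elements of $\calN$ can be built one level at a time, and every partial solution extends. In particular $\calN^+_n=W_n$ for $n\le r$, and for $n\ge r$ we have
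\begin{equation}\label{eq:order}
	\log_2\#\calN^+_n=\begin{cases}2^n-2^{n-r}&\text{if }s=0,\\ 2^n-2^{n-r+1}+1&\text{if }s\ge1.\end{cases}
\end{equation}

Each set $A(\tau,\eta)$ is nonempty: if $s\ge1$, choose $x$ with $x_r+x_s=\tau_{s+1}+\eta$ and put $y=x+S\tau$. It is thus a coset of $A(0,0)$, and this coset depends additively on $(\tau,\eta)$. It is also stable under interchanging $x$ and $y$, because $x_r+y_r=x_s+y_s$ when $s\ge1$.

\begin{Lemma}\label{lem:param}
	The map $g\mapsto(\chi(g),e(g,\cdot))$ is a bijection from $\calN$ to the set of pairs $(\chi,e)$, where $\chi\in\F_2$ and $e$ is an $\F_2^r$-valued function on the vertices with $(e(v0),e(v1))\in A(e(v),\chi)$ for all $v$.
\end{Lemma}

\begin{proof}
	Write $\tau,x,y$ for $e(v),e(v0),e(v1)$. Since the labels are arbitrary, \eqref{eq:e} identifies $W\times\F_2$ with the set of $(\chi,e)$ such that $x_j+y_j=\tau_{j+1}$ for all $v$ and all $j<r$. If $s=0$, the equation of Definition~\ref{def:N} at $v$ reads $x_r+y_r=\tau_1$. If $s\ge1$, the equations at $v0$ and $v1$ read $x_r+y_s=y_r+x_s=\chi$. Given $x_s+y_s=\tau_{s+1}$, they are equivalent to $x_r+y_r=\tau_{s+1}$ and $x_r+y_s=\chi$. In both cases these are the remaining equations defining $A(\tau,\chi)$.
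\end{proof}

For $g\in\calN$, let $\theta_n(g)$ consist of $\chi(g)$, the image of $g$ in $W_n$, and the vectors $e(g,v)$ for $v\in V_n$. By \eqref{eq:e}, $\theta_n$ is a homomorphism to $\F_2\times(\F_2^r\wr W_n)$, and $\theta_n(g)$ determines $\theta_{n-1}(g)$. Define the \defi{type} of a cycle $D$ of $g$ to be $\tau(D)=\sum_{v\in D}e(g,v)$.

\begin{Lemma}\label{lem:markov}
	Let $g$ be a Haar-random element of a closed subgroup of $\calN$ containing $\ker\theta_1$, and let $n\ge1$. Conditionally on $\theta_n(g)$, the types and lengths of the cycles of $g$ on $V_{n+1}$ are obtained from those on $V_n$ by the rules of Definition~\ref{def:model}, with $\chi=\chi(g)$.
\end{Lemma}

\begin{proof}
	The value $\theta_n(g)$ determines the labels on $V_n$, and so the action on $V_{n+1}$. The remaining information in $\theta_{n+1}(g)$ is the family of pairs $(e(g,v0),e(g,v1))$ for $v\in V_n$. Membership of the subgroup depends only on $\theta_1(g)$, so by Lemma~\ref{lem:param} this family can be any element of $\prod_{v\in V_n}A(e(g,v),\chi)$. As $\theta_{n+1}$ is a homomorphism, all possibilities are equally likely. Thus the pairs are independent and uniformly distributed.

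	Let $D\subset V_n$ be a cycle of type $\tau$ and length $\ell$. Its labels sum to $\tau_1+\ell\chi$. If this is $1$, then $D$ doubles, and the new cycle has type $\sum_{v\in D}Se(g,v)=S\tau$. Otherwise $D$ splits into cycles $D'$ and $D''$, each containing one child of each $v\in D$. The sets $A(e(g,v),\chi)$ are symmetric, so $(\tau(D'),\tau(D''))$ is a sum of independent uniform elements of these cosets. It is therefore uniform on $A(\tau,\ell\chi)$. Distinct cycles involve disjoint sets of vertices, which gives the independence.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

We first place the Galois group inside $\calN$. An identification of the tree of roots with $T$ is a family $(\alpha_v)$ with $\alpha_\varnothing=t$, $f(\alpha_{v0})=\alpha_v$ and $\alpha_{v1}=-\alpha_{v0}$. Together with the action on $i$, it defines a homomorphism from the absolute Galois group to $W\times\F_2$, whose image we denote by $\widetilde G$. The next lemma holds over any field of characteristic zero.

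\begin{Lemma}\label{lem:labelling}
	The identification can be chosen so that $\widetilde G\subset\calN$.
\end{Lemma}

\begin{proof}
	Put $\delta_{v,1}=i\alpha_{v0}$, and $\delta_{v,j}=\prod_{w\in V_{j-1}}\alpha_{vw0}$ for $j\ge2$. These are nonzero because $t$ is not one of the $p_j$. We have $\delta_{v,1}^2=p_1-\alpha_v$ and $\delta_{v,j+1}=\pm\delta_{v0,j}\delta_{v1,j}$, while $(p_j-\alpha_{v0})(p_j-\alpha_{v1})=p_{j+1}-\alpha_v$. If a Galois element $\sigma$ has image $g$, then $\sigma(\alpha_{v0})=(-1)^{\sgn_1(g|_v)}\alpha_{g(v)0}$. Hence for all $j\ge1$,
	\begin{equation}\label{eq:delta}
		\delta_{v,j}^2=p_j-\alpha_v\,,\qquad\sigma(\delta_{v,j})=(-1)^{e_j(g,v)}\delta_{gv,j}\,.
	\end{equation}
	If $s=0$, then $p_{r+1}=p_1$ gives $\delta_{v,r+1}=\pm\delta_{v,1}$. If $s\ge1$ and $v\ne\varnothing$, then $p_r=-p_s$ and $\alpha_{v'}=-\alpha_v$ give $\delta_{v,r}=\pm i\,\delta_{v',s}$.

	We can make all of these signs positive by choosing the identification one level at a time. In the relation attached to $v\in V_{n-d-1}$, the left side is a product of roots at level $n$, and the right side involves only earlier levels. Interchanging the names of one pair of siblings in $V_n$ descending from $v$ changes the sign of the left side. It does not affect the relations attached to the other vertices of $V_{n-d-1}$, or to earlier vertices. Once all signs are positive, applying $\sigma$ to the relations and using \eqref{eq:delta} gives the equations of Definition~\ref{def:N}.
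\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
	Choose the identification as in Lemma~\ref{lem:labelling}. Let $\widetilde M=\widetilde G\cdot\ker\theta_1\subset\calN$, and let $M$ be its image in $W$. This is a closed subgroup containing $G$.

	Exclude finitely many primes $\mathfrak p$, and let $\sigma$ induce a Frobenius element at $\mathfrak p$ on the splitting field of $(x^2+1)(f^{r+1}(x)-t)$. The irreducible factors $h$ of $f(x)-t$ modulo $\mathfrak p$ correspond to the cycles $D$ of $\sigma$ on $V_1$. By \eqref{eq:delta}, the product $\prod_{v\in D}\delta_{v,j}$ reduces to a nonzero square root of $h(p_j)$, and $\sigma$ multiplies it by $(-1)^{\tau_j(D)}$. So $h$ and $D$ have the same type. By Chebotarev's theorem, level $1$ of the model is the distribution of $\chi$ and of the types and lengths of the cycles of a uniform element of $\theta_1(\widetilde G)=\theta_1(\widetilde M)$. By Lemma~\ref{lem:markov} and induction, a Haar-random element of $\widetilde M$ realizes the model at every level. Its image in $M_n$ is uniformly distributed, so $M_n$ has cycle data $\mu_n$.
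\end{proof}

\begin{Remark}\label{rem:sign}
	The two factors of $h(f(x))$ are related by $h''(x)=(-1)^\ell h'(-x)$, which is the reason for the second argument of $A(\tau,\ell\chi)$. This sign matters only when $s\ge1$ and $\ell=\chi=1$, a case not covered by the worked example \cite[Example 2.11]{Gok19}. If one drops it from the model, the resulting distributions are still the cycle data of a group. Indeed, the same proof applies after deleting the term $\chi(g)$ from the equations of Definition~\ref{def:N} at the vertices of level at least $2$.
\end{Remark}

For Corollary~\ref{cor:exact} we need the following results of Pink. Let $G^{\mathrm{geom}}\subset G^{\mathrm{arith}}$ be the groups obtained by taking $t$ to be an indeterminate, with base fields $\overline K(t)$ and $K(t)$ respectively.

\begin{Theorem}[{\cite[Sections 2 and 3]{Pink}}]\label{thm:Pink}
	The group $G^{\mathrm{geom}}$ is topologically generated by $r$ elements, and $G^{\mathrm{arith}}/G^{\mathrm{geom}}$ is a quotient of a closed subgroup of $\Z_2^\times$. If $s\ge2$ and $r\ge4$, then $\log_2\#G^{\mathrm{geom}}_n=2^n-2^{n-r+1}+1$ for $n\ge r$. In the remaining cases,
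	\[
		\lim_{n\to\infty}\frac{\log_2\#G_n^{\mathrm{geom}}}{2^n}=\begin{cases}1-1/(2^r-1)&\text{if }s=0,\\ 0&\text{if }s=1,\ r=2,\\ 1-3\cdot2^{-r}&\text{if }s=1,\ r\ge3,\\ 11/16&\text{if }s=2,\ r=3.\end{cases}
	\]
\end{Theorem}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
	Suppose that $s\ge2$ and $r\ge4$. Lemma~\ref{lem:labelling} gives $G^{\mathrm{geom}}\subset\calN^+$, and \eqref{eq:order} shows that equality holds (compare \cite{BGJT2}). So $\calN^+$ is a pro-$2$ group with $r$ generators, and the surjection $e(\cdot,\varnothing):\calN^+\to\F_2^r$ is its Frattini quotient. By \eqref{eq:delta} and the independence hypothesis, $\widetilde G\cap\calN^+$ maps onto this quotient. Hence $\widetilde G\supset\calN^+\supset\ker\theta_1$, and $G=M$.

	In the other cases, note that $\widetilde M$ has finite index in $\calN$, so $2^{-n}\log_2\#M_n\to1-2^{-d}$ by \eqref{eq:order}. This exceeds the corresponding limit in Theorem~\ref{thm:Pink}. The abelian group $G_n^{\mathrm{arith}}/G_n^{\mathrm{geom}}$ has at most two generators and exponent dividing $2^n$. By specialization, $\#G_n\le\#G_n^{\mathrm{arith}}\le4^n\,\#G_n^{\mathrm{geom}}$. So $\#G_n<\#M_n$ for all large $n$.
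\end{proof}

For the rest of this section we assume the hypotheses of Theorem~\ref{thm:rigidity}. Then $\ker\theta_1\subset M\subset\calN^+$. We have $s=0$ except in case (c), where $(r,s)=(2,1)$ and $d=1$. Put $\calB_n=\{B_v:v\in V_{n-d}\}$, a partition of $V_n$.

\begin{Lemma}\label{lem:structure}\hfill
	\begin{enumerate}
		\item If $g\in M$ fixes $v$, then $\sgn_{d+1}(g|_v)=\sgn_1(g|_v)$, except possibly in case \textup{(c)} when $v=\varnothing$ and $\sgn_1(g)=1$.
		\item For $n\ge d+1$, the group $M_{n+1}$ is a standard lift of $M_n$ of shape $\calB_n$.
		\item Let $v$ have level at least $2$ and let $h\in W_d$. There is $g\in M$ which moves only proper descendants of $v$ and $v'$, such that $g|_v$ and $g|_{v'}$ both induce $h$.
	\end{enumerate}
\end{Lemma}

\begin{proof}
	If $s=0$, then (1) is the defining equation. In case (c), $p_2-t$ is a square, so $e_2(\cdot,\varnothing)$ vanishes on $G$ and hence on $M$. We argue by induction on the level. Suppose that $g$ fixes a child $v$ of $w$. Then $e_1(g,w)=0$, and so $e_2(g,w)=0$. Therefore $e_2(g,v)=e_1(g,v')=e_1(g,v)+e_2(g,w)=e_1(g,v)$.

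	For $g\in\calN^+$, the value $\theta_1(g)$ is determined by the action on $V_{d+1}$. So for $n\ge d+1$ the only conditions on the labels on $V_n$ are the block sums prescribed by Definition~\ref{def:N}. This gives the shape in (2), and the lift is standard by (1).

	For (3), extend $h$ to $\tilde h\in\calN^+$ such that $\tau=e(\tilde h,\varnothing)$ satisfies $(\tau,\tau)\in A(0,0)$. This condition is automatic if $s=0$. In case (c) take $\tau=(\sgn_1h,\sgn_1h)$. Copy the function $e(\tilde h,\cdot)$ onto the subtrees rooted at $v$ and $v'$, and extend it by zero. By Lemma~\ref{lem:param} this defines an element of $\ker\theta_1$, which has the required properties.
\end{proof}

By a \defi{candidate over $M_n$} we mean a lift of $M_n$ with the same cycle data as $M_{n+1}$. We find the shape of a candidate by counting elements which move few points.

\begin{Lemma}\label{lem:deep}
	Every candidate $Q$ over $M_n$ has shape $\calB_n$, provided that either
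	\begin{enumerate}[label=\textup{(\roman*)}]
		\item $n\ge d+2$; or
		\item $s=0$, $n=d+1$, no element of $M_n$ is transitive on $V_n$, and some element of $M_n$ has the two blocks of $\calB_n$ as its cycles.
	\end{enumerate}
\end{Lemma}

\begin{proof}
	Let $L$ be the set of elements of $\F_2\wr M_n$ having two cycles of length $2^{d+1}$ and fixing all other points. We claim that $L\subset M_{n+1}$.

	Let $(u,g)\in L$. Then $u$ vanishes at the fixed points of $g$. The nontrivial cycles of $g$ are either two of length $2^d$, which double, or one of length $2^{d+1}$, which splits. The points of $V_n$ moved by $g$ are the descendants of those fixed vertices at which $g$ has label $1$. So they are the descendants of either one vertex of $V_{n-d-1}$ or two vertices of $V_{n-d}$.

	Suppose that there is one such vertex $v$. By Lemma~\ref{lem:structure}(1), $g|_v$ is odd on $V_{d+1}$, so it is a single cycle there. Under (ii) this is excluded. Under (i), $v$ has a parent $w$. We have $\sgn_d(g|_v)=1$ and $\sgn_d(g|_{v'})=0$, so $\sgn_{d+1}(g|_w)=1$. As $\sgn_1(g|_w)=0$, this contradicts Lemma~\ref{lem:structure}(1).

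	Hence the nontrivial cycles of $g$ are two blocks of $\calB_n$. The sum $u(B)$ is $1$ on these blocks and $0$ on the others, so $u(B)=\sgn_1(g_B)$ for all $B$. By Lemma~\ref{lem:structure}(2), $(u,g)\in M_{n+1}$, as claimed.

	Since $Q$ and $M_{n+1}$ contain equally many elements of each cycle type, it follows that $L\subset Q$. Every block $B$ is one of the two nontrivial cycles of some $g$ as above, by Lemma~\ref{lem:structure}(3) under (i) and by assumption under (ii). Taking quotients of elements of $L$ above $g$, we see that $Q$ contains every $u$ supported on $B$ with $u(B)=0$. So $Q\cap\F_2^{V_n}$ contains $M_{n+1}\cap\F_2^{V_n}$. These groups have the same order, so they are equal.
\end{proof}

\begin{Lemma}\label{lem:halves}
	The group $M_{d+1}$ contains no transposition. Every candidate $Q$ over $M_{d+1}$ has shape $\{B,B'\}$, for some invariant partition of $V_{d+1}$ into two sets of equal size.
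\end{Lemma}

\begin{proof}
	A transposition would have $\sgn_1=0$ and $\sgn_{d+1}=1$, contrary to Lemma~\ref{lem:structure}(1). Put $X=V_{d+1}$. Every nontrivial element of $M_{d+1}$ moves at least four points, so elements of $\F_2\wr M_{d+1}$ outside $\F_2^X$ move at least eight. Consequently $U=Q\cap\F_2^X$ has as many elements of weights $1$, $2$ and $3$ as $M_{d+2}\cap\F_2^X$. In particular it has none of weight $1$ or $3$. It has codimension $2$ in $\F_2^X$.

	The natural map $X\to\F_2^X/U\simeq\F_2^2$ therefore misses $0$ and does not take all three nonzero values. Its image spans, so it has exactly two fibres $B$ and $B'$, and $Q$ has shape $\{B,B'\}$. Counting elements of weight $2$ gives $\binom{\#B}2+\binom{\#B'}2=2\binom{2^d}2$, which forces $\#B=\#B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
	Suppose that $\pi\in\Sym(V_n)$ conjugates $H_n$ to $M_n$. Identifying $V_{n+1}$ with $V_n\times\F_2$, the permutation $\pi\times\mathrm{id}$ conjugates $H_{n+1}$ to a candidate over $M_n$. For the inductive step it therefore suffices to show that every candidate $Q$ over $M_n$ is conjugate to $M_{n+1}$ in $\Sym(V_{n+1})$. In doing so we may conjugate $Q$ by $\pi\times\mathrm{id}$ for any $\pi$ normalizing $M_n$.

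	If $n\ge d+2$, then $Q$ has shape $\calB_n$ by Lemma~\ref{lem:deep}. By Lemma~\ref{lem:structure} we can apply Lemma~\ref{lem:standard}(2), so $Q$ is conjugate to $M_{n+1}$ under $\F_2^{V_n}$. To start the induction, note that $H_1=M_1$, and that $H_2$ is conjugate to $M_2$ because the seven conjugacy classes of $2$-subgroups of $S_4$ have distinct cycle data. It remains to treat $2\le n\le d+1$. At any level we write $X_0$ and $X_1$ for the sets of descendants of the vertices $0$ and $1$. We write $E\subset W_2$ for the Klein four-group of even permutations.

	\medskip
	\noindent{\bf Case (a):} We first check that $M=\calN^+$. The map $e(\cdot,\varnothing):G\to\F_2^r$ is onto. If $e(g,\varnothing)=\tau$ with $\tau_1=1$, then $g^2$ fixes $V_1$ and $e(g^2,0)=e(g^2,1)=S\tau$. These vectors $S\tau$ span $\F_2^r$. So $\theta_1(G)$ contains the kernel $A(0,0)$ of $\theta_1(\calN^+)\to\F_2^r$. Thus $\theta_1(G)=\theta_1(\calN^+)$, as required.

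	Comparing orders gives $H_r=W_r=M_r$. For a candidate $Q$ over $M_r$, the group $Q\cap\F_2^{V_r}$ is an invariant hyperplane, so $Q$ has shape $\{V_r\}$ by transitivity. The group $M_{r+1}$ is a standard lift of this shape, so Lemma~\ref{lem:standard}(2) applies. Next, $M_{r+1}$ contains an element transitive on $V_{r+1}$, so its only invariant partition into two parts is $\{X_0,X_1\}$. The stabilizer of each part induces $W_r$ on it. Lemmas~\ref{lem:halves} and~\ref{lem:standard}(2) therefore handle the candidates over $M_{r+1}$. At every step from $n$ to $n+1$ with $n\ge r$, the conjugating element lies in $\F_2^{V_n}$, and so extends to an element of $W$ acting trivially on $V_n$. The product of these elements converges in $W$ and conjugates $H$ to $M$.

	\medskip
	\noindent{\bf Cases (b) and (c):} Here $d=1$, and only $n=2$ remains. By Lemma~\ref{lem:halves}, $M_2$ is trivial, cyclic of order $4$, equal to $E$, or generated by a double transposition. The shape of $Q$ is an invariant partition $\{B,B'\}$ of $V_2$ into two pairs.

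	In the first three cases the normalizer of $M_2$ is transitive on such partitions, so we may assume that $Q$ has shape $\calB_2$. If $M_2$ is trivial, then $Q=M_3$. Otherwise Lemma~\ref{lem:standard}(2) applies.

	Suppose that $M_2=\langle g\rangle$ with $g$ a double transposition. If $g$ interchanges $B$ and $B'$, then $\kappa_Q(g,B)+\kappa_Q(g,B')=0$, and exactly two of the four elements of $Q$ above $g$ have cycle type $(4,4)$. If $g$ preserves $B$, then all four have the same cycle type. So the same alternative holds for $Q$ and for $M_3$. After conjugating by the centralizer of $g$, we may assume that their shapes agree. Lemma~\ref{lem:localglobal} applies in the first alternative, and Lemma~\ref{lem:standard}(2) in the second.

	\medskip
	\noindent{\bf Case (d):} Here $d=2$, $p_1=-1$ and $p_2=0$. A rational number is a square in $K$ exactly when its absolute value is a rational square, so $t(t+1)$ is not a square in $K$. If neither $t$ nor $t+1$ is a square in $K$, we are in case (a). Two possibilities remain.
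	\begin{enumerate}
		\item[(I)] $t$ is a square in $K$ and $t+1$ is not. Then $\sgn_2$ vanishes on $M$, and some $\gamma\in M$ has $e(\gamma,\varnothing)=(1,0)$. So $M_2$ is either $E$ or the group of order $2$ generated by $\gamma$.
		\item[(II)] $t+1=-m^2$ for a nonzero integer $m$. Then $M_1$ is trivial, and we may suppose that $\alpha_0=mi$. On $G$, the characters $e_1(\cdot,0)$, $e_1(\cdot,1)$ and $e_2(\cdot,0)=e_2(\cdot,1)$ are the quadratic characters attached to $1+mi$, $1-mi$ and $mi$. As $1+m^2$ is not a rational square, none of $1+m^2$, $1\pm mi$ and $mi(1\pm mi)$ is a square in $K$ (take norms for the last two). In particular, $M_2$ is generated by the transpositions $\sigma_0$ and $\sigma_1$ of $X_0$ and $X_1$.
	\end{enumerate}

	\noindent\emph{The step $n=2$.} By Lemma~\ref{lem:structure}, the group $M_3\cap\F_2^{V_2}$ consists of elements of even weight and contains the indicator functions $\zeta_0$ and $\zeta_1$ of $X_0$ and $X_1$. So $M_3$ has shape $\{V_2\}$ or $\{X_0,X_1\}$. In (I) the shape is $\{V_2\}$, because $\gamma^2$ is trivial on $V_2$ and $e_2(\gamma^2,0)=1$.

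	Suppose that the shape is $\{V_2\}$. Since $Q$ contains no transposition, the hyperplane $Q\cap\F_2^{V_2}$ contains no element of weight $1$. So $Q$ also has shape $\{V_2\}$. The polynomials $b_1,b_2,b_4$ are algebraically independent. By Lemma~\ref{lem:index}, the kernels of the characters $\kappa_Q(\cdot,V_2)$ and $\kappa_{M_3}(\cdot,V_2)$ of $M_2$ therefore have the same cycle data. If $M_2$ is cyclic or equal to $W_2$, the kernels must coincide. If $M_2$ is $E$ or $\langle\sigma_0,\sigma_1\rangle$, they are conjugate under the normalizer of $M_2$ in $S_4$. Thus $Q$ is conjugate to $M_3$.

	Suppose that the shape is $\{X_0,X_1\}$, so that we are in (II). All elements of $M_3$ are even, and so the same is true of $Q$. This means that $u(V_2)=0$ for all $(u,g)\in Q$. Hence $Q\cap\F_2^{V_2}$ is defined by $u(V_2)=u(Y)=0$ for some nonempty proper subset $Y$, which $M_2$ preserves up to taking complements. A transposition has a fixed point, so it must preserve $Y$. Thus $Q$ has shape $\{X_0,X_1\}$, and it is determined by the character $\psi=\kappa_Q(\cdot,X_0)=\kappa_Q(\cdot,X_1)$. Now $\psi\ne0$ if and only if some element of $Q$ has a cycle of length $4$, and $\psi(\sigma_0\sigma_1)=1$ if and only if some element has cycle type $(4,4)$. So the cycle data determines $\psi$ up to interchanging $X_0$ and $X_1$, and again $Q$ is conjugate to $M_3$.

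	\smallskip
	\noindent\emph{The step $n=3$.} By Lemma~\ref{lem:halves}, $Q$ has shape $\{B,B'\}$ with $\#B=\#B'=4$. The elements $\zeta_0,\zeta_1\in M_3$ move only four points each, so they preserve $B$. Hence $B$ and $B'$ are unions of pairs of siblings, and they come from an $M_2$-invariant partition of $V_2$ into two pairs.

	In (II) there is only one such partition, so $Q$ has shape $\{X_0,X_1\}$. The group induced by $M_3$ on $X_j$ contains $\zeta_j$, which generates the centre of $W_2$. By the description of the characters in (II), the two induced groups are both $W_2$ if $mi$ is not a square, and both $E$ if it is. In the first case Lemma~\ref{lem:standard}(2) applies. In the second case $M_3=E\times E$, and by Lemma~\ref{lem:standard}(1) each $\kappa_Q(\cdot,X_j)$ is a character of the factor acting on $X_j$. The number of elements of $Q$ of cycle type $(4,2,2,1^8)$ is $16$ times the number of these two characters which are nonzero. Both are nonzero for $M_4$, and hence for $Q$. The normalizer of $M_3$ contains $S_4\times S_4$, which is transitive on pairs of nonzero characters. So $Q$ is conjugate to $M_4$.

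	In (I) we have $M_3=\{(u,g)\in\F_2\wr M_2: u(V_2)=\sgn_1(g)\}$. If $M_2=E$, then condition (ii) of Lemma~\ref{lem:deep} holds, and the stabilizer of each $X_j$ induces $W_2$ on it. So Lemma~\ref{lem:standard}(2) applies.

	Finally, suppose that $M_2=\langle\gamma\rangle$. The subgroup $P_0=M_3\cap\F_2^{V_2}$ has index $2$ and is generated by its six double transpositions. Every element of $M_3$ outside $P_0$ has cycle type $(4,2,2)$. An element of $\F_2\wr M_3$ of cycle type $(2^4,1^8)$ is either an element of $\F_2^{V_3}$ of weight $4$, or a pair $(u,g)$ in which $g$ is one of these double transpositions and $u$ sums to zero on every cycle of $g$. The groups $Q$ and $M_4$ contain equally many elements of the first kind, and $M_4$ contains all of the second kind. So $Q$ does too, and $\kappa_Q$ vanishes on $P_0$, as does $\kappa_{M_4}$.

	If $\gamma$ interchanges $B$ and $B'$, then a permutation of $V_2$ commuting with $\gamma$ carries $\{B,B'\}$ to $\{X_0,X_1\}$. Its extension to $V_3=V_2\times\F_2$ normalizes $M_3$ and $P_0$. The stabilizer of each block is $P_0$, so Lemma~\ref{lem:localglobal} shows that $Q$ is conjugate to $M_4$.

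	Suppose instead that $\gamma$ preserves $B$. On $M$ we have $\sgn_4=\sgn_2=0$, so all elements of $Q$ are even. Hence $\kappa_Q(g,B)=\kappa_Q(g,B')$, and this value is the same for all $g\notin P_0$. The $4$-cycle of such a $g$ is $B$ or $B'$. So the proportion of elements of $Q$ having a cycle of length $8$ is $0$ or $1/2$. For $M_4$ the proportion is $1/4$: the $4$-cycle is not a union of blocks of $\calB_3$, so it doubles for exactly half of the elements above $g$. This contradiction completes the proof.
\end{proof}

\section{Explicit examples}\label{sec:examples}

\subsection{The case $c=-1$}
Let $K=\Q$ and suppose that $-1$, $t$ and $t+1$ are independent modulo squares. Then $\chi$ is nontrivial on $\widetilde G$, and the argument of case (a) over $\Q(i)$ shows that $\widetilde M=\calN$. Eliminating $\chi$ from Definition~\ref{def:N} gives
\[
	M=\left\{g\in\Aut(T)\;:\;\sgn_3(g|_v)+\sgn_1(g|_v)\text{ does not depend on }v\right\}.
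\]
This group realizes the full model of Jones and Boston at every level. We have $M_n=W_n$ for $n\le3$, and $\log_2\#M_n=3\cdot2^{n-2}+1$ for $n\ge3$. The subgroup on which the constant vanishes realizes the even model. For $t\in\Z$ it is conjugate to Goksel's group $M(f)$, by Theorem~\ref{thm:rigidity}(a).

\subsection{The case $c=-2$}
Let $K=\Q(i)$ and suppose that $t+2$ and $t-2$ are independent modulo squares. For such $t$, the construction in \cite{Gok19} produces groups only after the model is modified. Here $\theta_1(\calN^+)\simeq W_2$ has Frattini quotient $e(\cdot,\varnothing)$, so
\[
	M=\calN^+=\left\{g\in\Aut(T)\;:\;\sgn_2(g|_v)=\sgn_1(g|_{v'})\text{ for all }v\ne\varnothing\right\}.
\]
This group realizes the unmodified even model. For example, $M_3$ has order $32$, and the model gives the following numbers of elements.
\begin{center}
	\begin{tabular}{|c||c|c|c|c|c|c|}
		\hline
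		cycle type & $(8)$ & $(4^2)$ & $(2^4)$ & $(2^3,1^2)$ & $(2^2,1^4)$ & $(1^8)$\\\hline
		$32\mu_3$ & $8$ & $8$ & $5$ & $8$ & $2$ & $1$\\\hline
	\end{tabular}
\end{center}
These agree with the counts for the group of affine permutations of $\Z/8$.

\subsection{The case $c=0$}\label{sec:c=0}
Let $K=\Q(i)$ and $t=-4$. The polynomial $f^2(x)-t=x^4+4$ splits over $K$, so $M=\ker\theta_1$. This group fixes $V_2$ pointwise. Its elements are the quadruples $(g_{00},g_{01},g_{10},g_{11})$ of elements of $\calN^+$, acting on the four subtrees rooted in $V_2$, such that
\[
	\sgn_1(g_{00})=\sgn_1(g_{01})\quad\text{and}\quad\sgn_1(g_{10})=\sgn_1(g_{11})\,.
\]
Exchanging the subtrees rooted at $01$ and $10$ gives a closed subgroup $H\subset\Aut(T)$ with the same cycle data at every level. The shape of $M_3$ consists of pairs of siblings, while that of $H_3$ does not. So $H$ and $M$ are not conjugate in $\Aut(T)$, and the last assertion of Theorem~\ref{thm:rigidity} does not extend to case (b).

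\end{document}
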